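# The Complexity of Minimizing the Inverse Geodesic Length on Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The Inverse Geodesic Length of a graph is $IGL(G)=\sum_{\{u,v\}}1/d_G(u,v)$. Given a graph $G$, an integer $k$ and a rational $\tau$, the MinIGL problem asks whether deleting $k$ vertices can bring the IGL down to at most $\tau$. Its complexity on trees has been open since 2017, and the best known algorithm takes $2^{O((n\log n)^{5/6})}$ time.

We prove that MinIGL is NP-complete on unweighted trees. Under the Exponential Time Hypothesis (ETH), it cannot be solved on trees in $2^{O(n^{1/2-\varepsilon})}$ time for any $\varepsilon>0$. We complement this with a $2^{O(n^{3/5}\log^3 n)}$ time algorithm. We also show that the problem has a polynomial-time approximation scheme on trees but, under ETH, no fully polynomial one.

**Keywords:** Trees, Inverse Geodesic Length, Vertex deletion, NP-completeness, Subexponential algorithms, Approximation schemes

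## 1 Introduction

The *Inverse Geodesic Length (IGL)*, also called the Harary index or global efficiency, measures how well the vertices of a network can reach one another. The MinIGL problem asks which $k$ vertex failures would damage a network most under this measure.

Veremyev et al. [19] studied it as a distance-based critical node problem. Aziz et al. showed that it is NP-complete on split and bipartite graphs [3], and $W[1]$-hard for parameter treewidth [2]. Both papers asked for its complexity on trees. Gaspers and Lau [13] proved that an optimal solution on a tree leaves components with $O((n/k)^5)$ vertices, and deduced a $2^{O((n\log n)^{5/6})}$ time, polynomial space algorithm. To our knowledge, this bound has not been improved, and no hardness result for trees is known.

Related problems fall on both sides. Di Summa et al. [11] showed that the number of connected pairs can be minimized on trees in polynomial time, whereas allowing an arbitrary cost for each pair makes the problem NP-complete. Aringhieri et al. [1] gave polynomial and pseudo-polynomial algorithms for several distance-based variants. Fast algorithms for computing the IGL of a given graph appear in [6, 13].

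In Section 3, we answer the question of Aziz et al.

**Theorem 1.1.** *MinIGL is NP-complete on unweighted trees.*

**Theorem 1.2.** *Under ETH, there is no $2^{O(n^{1/2-\varepsilon})}$ time algorithm for MinIGL on trees, for any $\varepsilon>0$.*

As in [13], we describe a rooted tree by the polynomial that counts its vertices by depth. Since $1/d=\int_0^1t^{d-1}dt$, the paths between two subtrees contribute an integral of the product of their polynomials. This lets us express the IGL through squares of polynomials whose coefficients record violated constraints. Unwanted linear terms are cancelled, to exponential precision, using leaves at prime distances.

For Theorem 1.2, we make the tree smaller by letting gadgets share long paths. This creates unwanted quadratic terms. We add circuits to the encoded instance that compute these terms, so that they too can be cancelled. The analysis uses estimates of the kind proved by Borwein, Erdélyi and Kós [5]. Routing constraints through a sparse network follows Marx [16], and Curticapean et al. [10] also used Beneš networks for this purpose.

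In Section 4, we give two algorithms.

**Theorem 1.3.** *MinIGL on trees can be solved in $2^{O(n^{3/5}\log^3n)}$ time. It can also be solved in $2^{O(n^{2/3}\log n)}$ time and polynomial space.*

**Theorem 1.4.** *On trees, a set of $k$ vertices whose deletion leaves at most $1+\varepsilon$ times the minimum IGL can be found in $n^{O(1/\varepsilon^2)}$ time, for $0<\varepsilon\le1$. Under ETH, this cannot be done in time polynomial in $n$ and $1/\varepsilon$.*

The exact algorithm puts a price on deletions, and shows that the component of the root follows a simple rule at all but a few depths. The approximation scheme is a local search. Analysing local search with separators goes back to [7, 17], and cardinality constraints were handled in [8, 9, 12]. The step specific to IGL is to pay for the separators, as the optimum may be far smaller than the value of $\varepsilon k$ deletions.

## 2 Preliminaries

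Let $T=(V,E)$ be a tree with $n$ vertices. Give each path with $d\ge1$ edges the *weight* $1/d$. The *cost* $c(S)=IGL(T-S)$ of $S\subseteq V$ is the total weight of the paths that avoid $S$. Write $\mathrm{opt}(T,k)=\min_{|S|\le k}c(S)$. For $k\le n$, this is attained with $|S|=k$.

The *utility* of a vertex in a forest is the total weight of the paths containing it. In a rooted tree, $T_v$ is the subtree rooted at $v$. Logarithms are to base 2.

**Lemma 2.1** (Gaspers and Lau [13]).

*(a) Every tree with $s\ge2$ vertices has a vertex of utility at least $s/2$.*

*(b) Among the sets of $k$ vertices whose deletion leaves components of size at most $L$, one of minimum cost can be found in $4^Ln^{O(1)}$ time and polynomial space.*

We use two standard facts about separators.

**Lemma 2.2.**

*(a) If a forest has $s$ marked vertices and $r\ge1$, one can delete at most $s/r$ vertices so that each component has fewer than $r$ marked vertices.*

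*(b) The vertices of a tree can be ordered so that, for every prefix, some set of at most $\lfloor\log n\rfloor+1$ vertices meets all edges leaving the prefix.*

*Proof.* For (a), root each tree. Repeatedly delete a deepest vertex whose remaining subtree has at least $r$ marked vertices, and set that subtree aside. For (b), list a centroid first, followed by the components it leaves, each ordered recursively. A prefix splits at most one of these components. ∎

For a polynomial $f(t)$, let $\|f\|=\max_{t\in[0,1]}|f(t)|$, and let $\|f\|_1$ be the sum of the absolute values of its coefficients. All integrals are over $t\in[0,1]$. The next two lemmas are variants of results in [5], and we include their proofs.

**Lemma 2.3.** *Let $f$ be a non-zero integer polynomial of degree at most $D$, where $D\ge1$. Let $d\ge0$ be an integer, and let $L\ge\max(2,D,d,\|f\|_1)$. Then*
$$\int f^2\,t^d(1-t)\ \ge\ 2^{-O(\sqrt D\log^2L)}.$$

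*Proof.* Suppose $f$ vanishes to order exactly $m$ at 1. Write $f=t^a\sum_{s\ge0}a_st^s$ with $a_0\ne0$. Then $\sum_sa_sq(s)=0$ for every polynomial $q$ of degree less than $m$.

If $m\ge1$, let $q(s)$ be the Chebyshev polynomial of degree $m-1$, evaluated at $1+2(1-s)/D$. Since $|q|\le1$ on $[1,D]$,
$$L\ge q(0)\ge\tfrac12\bigl(1+2/\sqrt D\bigr)^{m-1}.$$
Hence $m=O(\sqrt D\log L)$.

The polynomial $g=ft^d(1-t)$ has degree at most $3L$, and $g^{(m+1)}(1)$ is a non-zero integer. Markov's inequality $\|p'\|\le2(\deg p)^2\|p\|$ gives $\|g\|\ge(18L^2)^{-m-1}$. It also shows that $|g|\ge\|g\|/2$ on a subinterval of $[0,1]$ of length $1/(36L^2)$. The integrand is at least $g^2$, and the result follows. ∎

**Lemma 2.4.** *For every sufficiently large integer $m$, one can find in $2^{O(m^2\log m)}$ time a non-zero polynomial $F$ of degree $O(m^2\log m)$, with coefficients in $\{-1,0,1\}$, such that $\|F\|\le2^{-m}$.*

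*Proof.* Let $D=\lceil3m^2\log m\rceil$, and list the $2^D$ polynomials of degree less than $D$ with coefficients in $\{0,1\}$. Their first $m$ Taylor coefficients at 1 are integers in $[0,D^m]$. As $(D^m+1)^m<2^D$, two of them agree in all these coefficients.

By Taylor's theorem, their difference $G$ satisfies $|G(t)|\le D^{m+1}(1-t)^m/m!$ on $[0,1]$. Take $F=t^{4D}G$. From $t^{4D}(1-t)^m\le(m/(4eD))^m$ and $m!\ge(m/e)^m$, we obtain $\|F\|\le D4^{-m}\le2^{-m}$. ∎

### 2.1 Model of computation

We count bit operations, and $\tau$ is given as a quotient of two binary integers. Every cost is a multiple of $1/n!$ and is less than $n^2$. Thus costs can be computed and compared exactly in polynomial time, and MinIGL is in NP.

A *system* consists of 0/1 variables and equations of the forms
$$x=0,\qquad x=y,\qquad x+y=1,\qquad x+y=2z+z'.$$
Its *size* is the number of variables plus the number of equations. The *residual* of an equation is its left side minus its right side.

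The last two forms express negation and conjunction, so a Boolean circuit translates to a system of linear size. Hence, satisfiability of systems is NP-hard. Under ETH [14], the Sparsification Lemma [15] implies that it cannot be decided in $2^{o(N)}$ time for systems of size $N$.

## 3 Hardness of MinIGL on Trees

In this section, we first show how to encode certain quadratic functions in a tree. We then choose these functions in two ways, to obtain Theorems 1.1 and 1.2.

### 3.1 Encoding a quadratic function

Let $b\ge2$, $h\ge1$ and $M=b^h$. The *hierarchy* is the complete $b$-ary tree of height $h$. Its leaves $1,\dots,M$ have level 0, and we call its other vertices *nodes*. Write $j(u)$ for the level of a node $u$, and $i\in u$ if leaf $i$ lies below $u$.

For an integer $H\ge bM$, put $\kappa=\lceil\log^2H\rceil$, $\ell_0=0$, and $\ell_j=\kappa b^{2j}$ for $j\ge1$. Define
$$w_j=\tfrac12\bigl(t^{2\ell_j+5}-t^{2\ell_{j+1}+5}\bigr)\quad(1\le j<h),\qquad w_h=\tfrac12t^{2\ell_h+5}.$$
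On $[0,1]$ we have $\frac12t^{2\ell_j+5}(1-t)\le w_j\le1$, so Lemma 2.3 applies to these weights.

**Lemma 3.1.** *Let $H\ge bM$ be sufficiently large. Let $f_1,\dots,f_M$ be integer polynomials with $\deg f_i\le H$, $\|f_i\|_1\le H$ and $\|f_i\|\le H^{-3}$. Let $\gamma_1,\dots,\gamma_M\in[-1,1]$ be rational. For $x\in\{0,1\}^M$, define*
$$E(x)=\sum_u\int\Bigl(\sum_{i\in u}x_if_i\Bigr)^2w_{j(u)}+\sum_i\gamma_ix_i.$$
*In time polynomial in $H$ and the input length, one can construct a tree $T$ with $O(MH\log^4H)$ vertices and a rational $\tau_0$ such that*
$$\bigl|\mathrm{opt}(T,M)-\tau_0-\min_xE(x)\bigr|\le2^{-\sqrt H}.$$

*Proof.* Subdivide the hierarchy so that each node of level $j$ is at distance $\ell_j$ from the leaves below it. Give each leaf $i$ two children $a_i^0,a_i^1$, called *hubs*.

Put $W=\kappa^2H$ and $\Pi=\lceil\sqrt H\rceil$. Let $Q$ consist of 4 and the primes in $[5,\Pi]$. Attach the following to each hub $a_i^x$, measuring depths from that hub.

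1. **Ballast.** Attach $W$ leaves.
2. **A signal branch.** Write $f_i=f_i^1-f_i^0$ by separating positive and negative coefficients. Attach a path on $H+1$ vertices. For each $s$, add to it as many leaves of depth $s+2$ as the coefficient of $t^s$ in $f_i^x$.
3. **Two tuning branches.** Attach a left path and a right path, each on $\Pi$ vertices. For each $q\in Q$, add $6\Pi+\alpha_{i,q}$ leaves of depth $q-2$ to the left path, and $6\Pi-\alpha_{i,q}$ such leaves to the right path. Add one more leaf of depth 2, the *probe*, on the left if $x=0$ and on the right if $x=1$.

The integers $\alpha_{i,q}\in[-6\Pi,6\Pi]$ will be chosen later. *Gadget* $i$ is the subtree rooted at $i$. It has $2W+O(H)$ vertices. A subtree rooted at level $j$ has $O(Wb^j+\kappa b^{2j+1})=O(Wb^j)$ vertices, which gives the stated size of $T$.

Call a path *major* if it joins two ballast leaves of the same gadget, and *minor* otherwise.

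**Claim 3.2.** *The minor paths containing any given vertex $v$ have total weight $o(W^2)$, as $H\to\infty$.*

*Proof.* Consider the ball of radius $r\ge1$ about $v$, and let $j$ be the largest level with $\ell_j\le4r$. Every subdivided edge above level $j$ is longer than $3r$. Therefore, the ball meets at most one subtree rooted at level $j$, and contains $O(br)$ other vertices.

For $r=\kappa/8$ we have $j=0$. The ball then contains ballast from at most one gadget, and $O(H)$ other vertices. So minor paths through $v$ of length at most $\kappa/8$ have total weight $O(WH)$.

Now let $\kappa/8\le r\le2\,\mathrm{diam}(T)=O(\kappa M^2+H)$. We have $b^j=O(\sqrt{r/\kappa})$. Since $H\ge bM\ge b^2$, we also have $br=O(W\sqrt{r/\kappa})$. Thus the ball has $O(W\sqrt{r/\kappa})$ vertices, and paths through $v$ with length in $(r/2,r]$ have total weight $O(W^2/\kappa)$. Summing over $O(\log H)$ powers of two gives $O(W^2/\log H)$. ◁

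**Claim 3.3.** *Every optimal set $S$ of $M$ vertices consists of one hub from each gadget.*

*Proof.* Let $\sigma=W^2/4$, and call $\{i,a_i^0,a_i^1\}$ a *triple*. Deleted ballast affects the major paths of a gadget by only $O(MW)=o(W^2)$. Up to $o(W^2)$, the surviving major paths in gadget $i$ therefore have weight

- $3\sigma$, if its triple avoids $S$;
- $2\sigma$, if only $i$ is deleted from its triple;
- $\sigma$, if exactly one hub is deleted;
- $0$, if both hubs are deleted.

Suppose no hub of gadget $i$ is in $S$. If $i\in S$, exchanging $i$ for one of its hubs saves $\sigma$.

Otherwise, deleting one of its hubs saves $2\sigma$. In this case $S$ has a vertex outside all triples, or two vertices in one triple, so some vertex of $S$ can be restored at a loss of at most $\sigma$.

By Claim 3.2, either exchange decreases the cost by at least $\sigma-o(W^2)$, a contradiction. ◁

For $x\in\{0,1\}^M$, let $S_x=\{a_i^{1-x_i}:1\le i\le M\}$. The polynomial counting, by depth, the vertices in the subtree of the surviving hub of gadget $i$ has the form $P_i+x_it^2f_i$. Here $P_i$ does not depend on the numbers $\alpha_{i,q}$.

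The survival of a path depends on two variables only if it joins hub subtrees of different gadgets. Let $j(i,i')$ be the level of the lowest common ancestor of $i$ and $i'$. Using $1/d=\int t^{d-1}$, we obtain
$$c(S_x)=c(S_0)+\sum_i\beta_ix_i+\sum_{i<i'}x_ix_{i'}\int f_if_{i'}\,t^{2\ell_{j(i,i')}+5}$$
for some numbers $\beta_i$. As $2\sum_{j'\ge j}w_{j'}=t^{2\ell_j+5}$, the coefficients of $x_ix_{i'}$ agree with those in $E$. It remains to match the linear terms.

The number $\beta_i$ is the change in cost when $x_i$ alone is switched on. It equals the utility of $a_i^1$ after the switch, minus the utility of $a_i^0$ before it. The paths through these hubs are of three kinds.

- Paths with an end in the signal branch contribute $\beta_i'=\sum_z\int f_it^{d(z,a_i^0)+1}$, where $z$ ranges over the component of $a_i^0$ in $T-S_0$, excluding that branch. We have $|\beta_i'|\le|V|H^{-3}\le1$, and $\beta_i'$ is independent of the numbers $\alpha$ in every gadget.
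- Paths between the two tuning branches contribute $\sum_{q\in Q}2\alpha_{i,q}/q$, as only the probe changes sides.
- All other paths contribute equally for the two hubs.

Since $x_i^2=x_i$, we therefore want $\sum_q2\alpha_{i,q}/q$ to approximate
$$\xi_i=\gamma_i+\tfrac12\int f_i^2t^{2\ell_1+5}-\beta_i'\in[-3,3].$$

Let $P$ be the product of the primes in $Q$. Choose a multiple $\mu$ of $1/P$ with $|2\mu-\xi_i|\le1/P$. By the Chinese Remainder Theorem,
$$\mu=z+\sum_{p\in Q\setminus\{4\}}\frac{\alpha_{i,p}}p$$
for integers $0\le\alpha_{i,p}<p$ and $|z|\le\Pi+2$. Set $\alpha_{i,4}=4z$.

With $\tau_0=c(S_0)$, we now have $|c(S_x)-\tau_0-E(x)|\le M/P$ for every $x$. The Prime Number Theorem gives $P=e^{(1+o(1))\sqrt H}$, so this error is at most $2^{-\sqrt H}$. ∎

### 3.2 NP-completeness

*Proof of Theorem 1.1.* Take a system with $N$ variables and at most $N$ equations, where $N$ is large. Both conditions can be arranged by adding unused variables. Number the equations from 0, and let
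$$e(t;x)=g_0(t)+\sum_ix_ig_i(t)$$
be the polynomial whose coefficient of $t^s$ is the residual of equation $s$. It is zero precisely when $x$ satisfies the system.

Put $F=t^N(1-t)^{10}$, so that $\|F\|=O(N^{-10})$. Apply Lemma 3.1 with
$$h=1,\quad b=M=N,\quad H=N^2,\quad f_i=Fg_i,\quad\gamma_i=2\int F^2g_0g_iw_1.$$
Its hypotheses hold because $\deg g_i<N$ and $\|g_i\|_1=O(N)$. Moreover,
$$E(x)+\int(Fg_0)^2w_1=\int(Fe)^2w_1.$$

The right side is zero for a satisfying assignment. For any other assignment, Lemma 2.3 shows that it is at least $\delta=2^{-O(\sqrt N\log^2N)}$.

Set $\tau=\tau_0-\int(Fg_0)^2w_1+2^{-N}$. If the system is satisfiable, then $\mathrm{opt}(T,N)\le\tau$. Otherwise, $\mathrm{opt}(T,N)\ge\tau+\delta/2$. The construction takes polynomial time. ∎

**Corollary 3.4.** *Under ETH, MinIGL on trees has no fully polynomial-time approximation scheme.*

*Proof.* All costs are less than $n^2$. With $\varepsilon=\delta/(4n^2)$, such a scheme would distinguish the two cases above in $2^{O(\sqrt N\log^2N)}$ time. ∎

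### 3.3 A lower bound under ETH

The tree above has about $N^3$ vertices, because every gadget has its own long path. To approach $N^2$, we use more levels, and distribute the system over them.

A *register* is a sequence $\rho=(x_0,x_1,\dots)$ of distinct variables. Its polynomial is $X_\rho=\sum_ax_at^a$. The registers of a system are always pairwise disjoint.

**Lemma 3.5.** *Let $\Sigma$ be a system of size at most $s$ with at most five registers, and let $2\le B\le s$. In polynomial time, one can construct $O(B\log B)$ systems on disjoint sets of variables, called parts, each of size $O(s/B)$ and with at most five registers, such that the following hold.*

1. *Every variable of $\Sigma$ belongs to a part. Every register of $\Sigma$ is cut into consecutive chunks, each of which is a register of a part.*
2. *All other registers consist of new variables and are paired into links. The two registers of a link lie in different parts and have equal length. Its link equations state that their corresponding entries are equal.*
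3. *An assignment satisfies $\Sigma$ if and only if it extends to one satisfying all parts and all link equations.*

*Proof.* By introducing chains of equal copies, make each variable occur at most three times. Divide the variables into $O(B)$ groups of size at most $\sigma=\lceil s/B\rceil$, so that each register is cut into consecutive chunks forming groups of their own. Also divide the equations into $O(B)$ groups of size at most $\sigma$.

The occurrences of variables in equations form a bipartite multigraph on these groups, with maximum degree at most $4\sigma$. By Kőnig's theorem, it decomposes into $4\sigma$ matchings.

For a power of two $B'$, the Beneš network [4] has $O(B'\log B')$ vertices and maximum degree at most 4. It has $B'$ inputs and $B'$ outputs, and any matching between them can be routed along vertex-disjoint paths in polynomial time. Take $B'=O(B)$, place the variable groups at distinct inputs and the equation groups at distinct outputs, and route each matching. Every network vertex lies on at most $4\sigma$ routes.

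Create one part for each network vertex. For each route, put a new variable at both ends of each of its edges. Equate successive variables along the route, starting with the variable at its input, and substitute the last one into the equation at its output. The equalities across a network edge form one link, and all other equations lie within parts. Each part has at most four link registers and one chunk. ∎

*Proof of Theorem 1.2.* Assume $\varepsilon<1/2$, and fix an integer $h\ge1/\varepsilon$. Take a system of size $N$, and put $B=\lceil N^{1/h}\rceil$. In this proof, $\tilde O$ hides powers of $\log N$, and constants may depend on $h$.

**The hierarchy.** Each node $u$ of level $j$ receives a system $\Sigma_u$ of size $\tilde O(B^j)$ with at most five registers. The root receives the input system, with no registers.

Extend $\Sigma_u$ to $\Sigma_u^+$ by adding circuits that compute, in binary, all coefficients of $X_\rho X_{\rho'}$ for every pair of its registers, including $\rho=\rho'$. By Kronecker substitution and fast integer multiplication [18], the size remains $\tilde O(B^j)$.

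If $j\ge2$, apply Lemma 3.5 to $\Sigma_u^+$, and give each part to a child of $u$. The link equations are the *own equations* of $u$. Number them link by link, in register order. If $j=1$, the children of $u$ are the variables of $\Sigma_u^+$, and its own equations are all those of $\Sigma_u^+$.

Pad with empty systems and unused variables to obtain a complete $b$-ary hierarchy. Then $b=\tilde O(B)$ and $M=\tilde O(N)$, so $H=\lceil N^{1+2/h}\rceil\ge bM$ for large $N$.

Let $e_u=g_{u,0}+\sum_{i\in u}x_ig_{u,i}$ be the polynomial of residuals of the own equations of $u$. The construction has two properties.

**(P1)** If all own equations at and below $u$ hold, then $\Sigma_u^+$ holds. Every solution of the input system extends to an assignment satisfying all own equations.

**(P2)** If $v$ is a proper ancestor of a node $u$, then $\sum_{i\in u}x_ig_{v,i}$ is a sum of terms $\pm t^aX_\rho$, where $\rho$ is a register of $u$. Each register of $u$ appears once over all such $v$.

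Property (P1) follows by induction from item 3 of Lemma 3.5. For (P2), the numbering of the link equations gives the required form when $v$ is the parent of $u$. Cutting registers into chunks preserves this form at lower levels.

**Separating the levels.** We scale each level to be negligible compared with any violation below it. Let $m_1=\lceil\log^2N\rceil$. Given $m_j$, let $F_j$ be the polynomial from Lemma 2.4 with $\|F_j\|\le2^{-m_j}$. Lemma 2.3 gives a positive integer $\mu_j$ such that
$$\int(F_je_u)^2w_j\ge2^{-\mu_j}\qquad\text{whenever }j(u)=j\text{ and }e_u\ne0.\tag{1}$$
Put $m_{j+1}=m_j+\mu_j$. Since $\deg e_u=\tilde O(B^j)$, induction gives
$$\deg F_j=\tilde O(B^{j-1}),\qquad\mu_j,\ m_{j+1}=\tilde O(B^{j/2}).$$
In particular, $F_1,\dots,F_h$ can be found in $2^{\tilde O(B^{h-1})}=2^{o(N)}$ time.

Set $f_i=\sum_{u\ni i}F_{j(u)}g_{u,i}$. A variable occurs in $\tilde O(B)$ own equations of level 1, and in at most one link equation. Hence $\deg f_i$ and $\|f_i\|_1$ are $\tilde O(N)$, while $\|f_i\|\le N^{-\omega(1)}$. These polynomials satisfy the hypotheses of Lemma 3.1.

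**Cancelling the unwanted terms.** For each node $u$, define
$$r_u=\sum_{v\text{ at or below }u}F_{j(v)}e_v,\qquad y_u=\sum_{v\text{ above }u}F_{j(v)}\sum_{i\in u}x_ig_{v,i}.$$
Then $r_u+y_u$ differs from $\sum_{i\in u}x_if_i$ by a polynomial independent of $x$.

By (P2), $y_u=\sum_\rho G_\rho X_\rho$, where each $G_\rho$ has the form $\pm t^aF_{j'}$ with $j'>j(u)$. Let $z_{\rho,\rho',s}$ be the number written on the output bits of $\Sigma_u^+$ for the coefficient of $t^s$ in $X_\rho X_{\rho'}$. Define
$$Z_u(x)=\sum_{\rho,\rho',s}z_{\rho,\rho',s}\int G_\rho G_{\rho'}t^sw_{j(u)}.$$
This is a *linear* function of $x$, and it equals $\int y_u^2w_{j(u)}$ whenever $\Sigma_u^+$ holds. For every assignment, whether or not it satisfies any equations,
$$\|y_u\|,\ |Z_u|\ \le\ N^{O(1)}2^{-m_{j+1}}\ \le\ N^{-\omega(1)}2^{-\mu_j}\qquad\text{if }j(u)\ge j.\tag{2}$$

Now let
$$\Phi(x)=\sum_u\Bigl(\int(r_u+y_u)^2w_{j(u)}-Z_u(x)\Bigr).$$
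Then $\Phi(x)-\Phi(0)$ has the form $E(x)$ of Lemma 3.1, with $|\gamma_i|\le N^{-\omega(1)}$.

If the input is satisfiable, (P1) gives an assignment for which every summand is zero.

If it is not, every assignment violates an own equation of some node. Choose such a node $u$ of lowest level $j$. By (P1), nodes of lower level contribute zero. By (1) and the inequality $(r+y)^2\ge r^2/2-y^2$, the node $u$ contributes at least $2^{-\mu_j}/2-\|y_u\|^2-|Z_u|$. Every remaining node $v$ contributes at least $-|Z_v|$. Thus (2) gives
$$\Phi(x)\ge2^{-\mu_j}/4\ge2^{-\tilde O(\sqrt N)}.$$

This gap is much larger than the error $2^{-\sqrt H}\le2^{-N^{1/2+1/h}}$. So the input is satisfiable if and only if $\mathrm{opt}(T,M)\le\tau_0-\Phi(0)+2^{-\lfloor\sqrt H\rfloor}$.

The tree is constructed in $2^{o(N)}$ time, and has $n=\tilde O(N^{2+2/h})$ vertices. Since $n^{1/2-\varepsilon}=o(N)$, a $2^{O(n^{1/2-\varepsilon})}$ time algorithm would contradict ETH. ∎

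## 4 Minimizing the IGL

### 4.1 An exact algorithm

For a price $\lambda\ge0$, define $\mathcal L(S)=c(S)+\lambda|S|$, and let $\mathcal L^*$ be its minimum over all $S\subseteq V$. Put $z=\lfloor\log n\rfloor+1$. We first show that an optimal solution nearly minimizes $\mathcal L$ at some price.

**Lemma 4.1.** *Suppose $8z\le k\le n$, and let $S$ be an optimal set of $k$ vertices. There is a price $\lambda\in\{0,\frac1n,\frac2n,\dots,n^2\}$ such that, with $\Gamma=3\lambda z+1$,*

*(a) $\mathcal L(S)\le\mathcal L^*+\Gamma$;*

*(b) every component of $T-S$ has at most $2(\lambda+\Gamma)$ vertices;*

*(c) $\lambda\le16(n/k)^2$.*

*Proof.* The set $V$ is a minimizer at price 0, and $\emptyset$ is a minimizer at price $n^2$. So there are consecutive prices $\lambda$ and $\lambda+1/n$, with respective minimizers $S_1$ and $S_2$, such that $|S_1|\ge k-z\ge|S_2|$. At price $\lambda$, we have $\mathcal L(S_1)+\mathcal L(S_2)\le2\mathcal L^*+1$.

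Order $V$ as in Lemma 2.2(b). As a prefix $P$ grows, the size of $(S_1\cap P)\cup(S_2\setminus P)$ changes by at most one at each step. Choose $P$ for which this size is $k-z$, and let $Z$ be its separator. Put
$$S'=(S_1\cap P)\cup(S_2\setminus P)\cup Z,\qquad S''=(S_2\cap P)\cup(S_1\setminus P)\cup Z.$$

A path avoiding $Z$ lies entirely inside or entirely outside $P$, so $c(S')+c(S'')\le c(S_1)+c(S_2)$. As $\mathcal L(S'')\ge\mathcal L^*$, it follows that $\mathcal L(S')\le\mathcal L^*+1+2\lambda z$. Since $k-z\le|S'|\le k$, we have $\mathcal L(S)\le\mathcal L(S')+\lambda z$, which proves (a).

By (a), no vertex has utility above $\lambda+\Gamma$ in $T-S$. Lemma 2.1(a) now gives (b).

For (c), we may assume $\lambda\ge1$. Lemma 2.2(a), with all vertices marked and $r=\sqrt\lambda$, gives $\mathcal L^*\le2n\sqrt\lambda$. Hence $\lambda k\le2n\sqrt\lambda+4\lambda z\le2n\sqrt\lambda+\lambda k/2$, which gives (c). ∎

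Thus optimal solutions with $k\ge8z$ leave components of size $O((n/k)^2\log n)$. Use exhaustive search when $k\le n^{2/3}$, and Lemma 2.1(b) otherwise. This proves the polynomial space part of Theorem 1.3.

For the faster algorithm, let $n$ be large and put $\theta=n^{1/5}$. Root $T$, suppose the root is not in $S$, and let $K$ be its component in $T-S$. Write $K_v=K\cap T_v$. The main case is
$$k>\theta^3\qquad\text{and}\qquad\lambda>\theta^3,\tag{3}$$
where Lemma 4.1 gives $\lambda\le16\theta^4$ and $|K|=O(\lambda\log n)$.

The *core* consists of the vertices $v\in K$ with $|K_v|>\theta$ or $|T_v|>\theta^2$. It is a subtree containing the root, with at most $|K|/\theta+n/\theta^2=O(\theta^3\log n)$ leaves. A *fringe vertex* is a vertex outside the core whose parent is in the core. Every fringe vertex $v$ has $|K_v|\le\theta$, and $K_v=\emptyset$ if $|T_v|>\theta^2$.

We now give a rule that predicts $K_v$. Let
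$$g(v)=\min_{U\subseteq T_v}\bigl(IGL(T_v-U)+\lambda|U|\bigr).$$
Call $v$ *expendable* if $g(v)\ge\lambda/2+\sum_ug(u)$, where $u$ ranges over the children of $v$.

For a fringe vertex $v$ with $|T_v|\le\theta^2$, let $D_v$ be the set of $w\in T_v$ such that the path from $v$ to $w$, including its ends, has no expendable vertex. For other fringe vertices, let $D_v=\emptyset$. Call $v$ *irregular* if $K_v\ne D_v$.

**Lemma 4.2.** *Under (3), there is a set $Y$ of $O(\theta^2\log^2n)$ depths such that the depth of every irregular fringe vertex is within $\theta$ of an element of $Y$.*

*Proof.* Put $\psi=\lambda/(3\theta^2)$, and define
$$\eta(u)=IGL(T_u-S)+\lambda|S\cap T_u|-g(u)\ge0.$$
We first show that every irregular $v$ has a *witness*: a vertex $u\in T_v$, with parent in $K$, such that $\eta(u)\ge\psi|T_u|$.

Note that $|T_v|\le\theta^2$. Let $w$ be a highest vertex on which $K_v$ and $D_v$ differ. Its parent is in $K$. If $w\notin K$, then $w$ is deleted but not expendable. Hence $\eta(w)>\lambda/2$, and $w$ is a witness.

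If $w\in K$, then $w$ is expendable. The surviving paths through $w$ within $T_w$ have total weight at most $\theta^2$. Summing over its children, we get
$$\lambda/2+\sum_ug(u)\ \le\ g(w)\ \le\ \theta^2+\sum_u\bigl(g(u)+\eta(u)\bigr).$$
Thus $\sum_u\eta(u)\ge\lambda/3$, while $\sum_u|T_u|\le\theta^2$. So some child is a witness.

Fix one witness for each irregular $v$. It lies at most $\theta$ levels below $v$. Let $Y$ be the set of depths of these witnesses.

To bound $|Y|$, we improve $\mathcal L$ one witness at a time. Let the *mass* $\mu(y)$ initially be the number of vertices of $K$ at depth $y$, and define
$$\varphi(y)=\sum_{y'}\frac{\mu(y')}{\max(1,|y-y'|)}.$$
While there is an unused witness $u$ at a depth $y$ with $\varphi(y)\le\psi/2$, replace the current solution inside $T_u$ by one attaining $g(u)$. Then increase $\mu(y)$ by $|T_u|$.

Consider one such step. A surviving path that leaves $T_u$ ends in $K$, or in $T_{u'}$ for an earlier witness $u'$. In the second case it passes through both $u$ and $u'$, as their subtrees are disjoint. Distances are at least differences in depth, so these paths have total weight at most $|T_u|\varphi(y)$, with $\varphi$ evaluated before the update. The step therefore decreases $\mathcal L$ by at least
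$$\eta(u)-\psi|T_u|/2\ge\psi|T_u|/2.$$

By Lemma 4.1(a), the total added mass is at most $2\Gamma/\psi=O(\theta^2\log n)$. This also bounds the number of witnesses used.

At the end, the total mass is $O(\lambda\log n)$, so $\sum_y\varphi(y)=O(\lambda\log^2n)$. Only $O(\theta^2\log^2n)$ depths can have $\varphi(y)>\psi/2$, and every unused witness is at such a depth. ∎

*Proof of Theorem 1.3.* We compute $\mathrm{opt}(T_v,j)$ for every $v$ and $j$, from the leaves upwards. It suffices to treat $T$ when these values are known for all proper rooted subtrees. From them, we obtain $g(v)$ at any price for every non-root $v$. By distributing the budget among its children, we also obtain the optimum for any subtree whose root is deleted.

If $k\le\theta^3$, use exhaustive search. Otherwise, try every price in Lemma 4.1. If $\lambda\le\theta^3$, then $|K|=O(\theta^3\log n)$. We try every such $K$, delete its neighbours, and distribute the budget among their subtrees.

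In case (3), try every possible core, specified by its leaves, and every possible set $Y$. There are $2^{O(\theta^3\log^2n)}$ choices. Let $J$ be the set of depths within $2\theta$ of $Y$, so that $|J|=O(\theta^3\log^2n)$. We require the root component to contain the core, and impose the following at each fringe vertex $v$.

- If the depth of $v$ is within $\theta$ of $Y$, the root component meets $T_v$ only at depths in $J$.
- Otherwise, it meets $T_v$ exactly in $D_v$.

By Lemma 4.2, $K$ satisfies these requirements for the correct choices. They declare each vertex to be forced into the root component, forced out of it, or optional. All optional vertices have depths in $J$.

We optimize under these requirements by Dynamic Programming. A state consists of a vertex $v$ of the root component, the number of its children processed, a budget, and a *profile* $(p_a)$. Here $p_a$ counts the processed vertices of the root component that lie $a$ levels below $v$. The state stores the minimum IGL within the processed part of $T_v$.

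The next child is either deleted, in which case we use the known optimum, or kept with some profile $(p'_a)$. In the second case, we add the two stored values and the cross term $\sum_{a,a'}p_ap'_{a'}/(a+a'+1)$, and merge the profiles. We allow only choices that respect the requirements.

For a fixed vertex and number of children, profiles can differ only at depths in $J$. There are thus at most $(n+1)^{|J|}=2^{O(\theta^3\log^3n)}$ of them. Every choice yields only feasible solutions, and the correct one yields the optimum. ∎

### 4.2 An approximation scheme

Let $S$ be any set of $k$ vertices, and let $S^*$ be an optimal one. Put $X=S\setminus S^*$, $Y=S^*\setminus S$ and $m=|X|=|Y|$. The next lemma shows that, where two solutions disagree, far fewer deletions suffice to obtain a comparable cost.

**Lemma 4.3.** *Let $X'$ and $Y'$ be disjoint vertex sets in a forest $F$, and put $s=|X'|+|Y'|$. There is a set $N$ with $|N|\le s/4$ and*
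$$IGL(F-N)\le16\bigl(IGL(F-X')+IGL(F-Y')+s\bigr).$$

*Proof.* First suppose that subtrees $P$ and $Q$ share exactly one vertex $v$. Let $p=\sum_{u\in P-v}t^{d(u,v)}$, and define $q$ likewise. The paths between $P-v$ and $Q-v$ have total weight
$$\int pq/t\ \le\ \tfrac12\int p^2/t+\tfrac12\int q^2/t.$$
Also,
$$\tfrac12\int p^2/t=\sum_{\{u,u'\}\subseteq P-v}\frac1{d(u,v)+d(v,u')}+\sum_{u\in P-v}\frac1{4d(u,v)}\le IGL(P).$$
Therefore $IGL(P\cup Q)\le2\bigl(IGL(P)+IGL(Q)\bigr)$.

Now mark $X'\cup Y'$, and obtain $N$ from Lemma 2.2(a) with $r=4$. Each component of $F-N$ has at most three marked vertices. Removing at most two edges divides it into subtrees with at most one marked vertex each. At most $s$ edges are removed overall, and each resulting subtree avoids $X'$ or avoids $Y'$. Reassembling a component from its subtrees and removed edges takes at most four applications of the inequality above. ∎

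We next divide $T$ into *regions*. Fix an integer $r\ge25$, root $T$, and mark $X\cup Y$. While possible, take a deepest vertex $v$ with at least $r$ marked proper descendants remaining. Each child subtree of $v$ has at most $r$ marks. Remove some of these subtrees, with between $r$ and $2r$ marks in total, to form a region. Then mark $v$ and call it a *portal*. The vertices left at the end form the last region.

There are at most $\nu=2m/(r-1)\le m/12$ steps. For a region $G$, let $Z_G$ consist of the portals in $G$ and the portal from which $G$ was cut, if any. Then $Z_G$ meets every edge leaving $G$, and
$$|Z_G|\le2r+1,\qquad\sum_G|Z_G|\le2\nu.$$

Let $G^\circ$ be $G$ without the portals and without $S\cap S^*$. Write $X_G=X\cap G^\circ$, $Y_G=Y\cap G^\circ$ and $c_G(U)=IGL(T[G^\circ]-U)$. Both $\sum_G|X_G|$ and $\sum_G|Y_G|$ lie in $[m-\nu,m]$. Also, $\sum_Gc_G(X_G)\le c(S)$ and $\sum_Gc_G(Y_G)\le c(S^*)$. Lemma 4.3 therefore gives sets $N_G\subseteq G^\circ$ with
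$$\sum_G|N_G|\le m/2,\qquad\sum_Gc_G(N_G)\le\Lambda:=16\bigl(c(S)+c(S^*)+2m\bigr).\tag{4}$$

For $U\subseteq G^\circ$, the *move* $(G,U)$ replaces the deletions in $G^\circ$ by $U$, and also deletes $Z_G$. After this move is applied to $S$ or $S^*$, the surviving paths that meet $G$ have total weight $c_G(U)$.

Call $S$ *locally optimal* if no exchange of at most $22r^2$ of its vertices for equally many others decreases its cost by more than $c(S)/(rn)$.

**Lemma 4.4.** *If $S$ is locally optimal, then $c(S)\le c(S^*)+O\bigl((c(S)+m)/r\bigr)$.*

*Proof.* If $m\le r^2$, then $S^*$ is reached by one exchange. So assume $m>r^2$.

The *saving* of a region is $\sigma_G=|Y_G|-|N_G|\le2r$. By (4), the savings sum to at least $m/4\ge3\nu$. Select regions with positive saving, in increasing order of $c_G(N_G)/\sigma_G$, until their savings reach $3\nu$. For these regions, the values $c_G(N_G)$ sum to at most $(3\nu+2r)\cdot4\Lambda/m=O(\Lambda/r)$.

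Let $U_G=N_G$ for selected regions, and $U_G=Y_G$ for all others. Put $\Delta_G=|U_G|+|Z_G|-|X_G|$. Then
$$|\Delta_G|\le5r,\qquad\sum_G\Delta_G\le0,\qquad\sum_Gc_G(U_G)\le c(S^*)+O(\Lambda/r).$$

We partition the regions into groups of size at most $10r+1$, each with $\sum\Delta_G\le0$. To do so, add dummy entries $+1$ until the total is zero. Order the entries so that each non-zero partial sum is followed by an entry of opposite sign. All partial sums then lie in $[-5r,5r]$, so some non-empty block of at most $10r+1$ entries sums to zero. Remove this block and repeat.

Assign each path of $T-S$ to a region containing one of its ends, and let $a_G$ be the weight assigned to $G$. Applying the moves $(G,U_G)$ of one group to $S$ decreases the cost by at least $\sum(a_G-c_G(U_G))$, summed over that group. It restores at most $22r^2$ vertices, and leaves at most $k$ deletions. After padding to size $k$, this is a permitted exchange.

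There are at most $n$ groups. Summing local optimality over them gives $c(S)-\sum_Gc_G(U_G)\le c(S)/r$. Since $\Lambda=O(c(S)+m)$, the result follows. ∎

The additive term $m$ matters only when the optimum leaves very small components.

**Lemma 4.5.** *If $c(S)<m$, then every component of $T-S^*$ has at most $25600$ vertices.*

*Proof.* Form the regions with $r=25$. The integers $\sigma'_G=|Y_G|-|N_G|-|Z_G|$ are at most 50, and sum to at least $m/2-3\nu\ge m/4$. As $\Lambda\le64m$, some region has $\sigma'_G\ge1$ and $c_G(N_G)\le256\sigma'_G\le12800$.

Apply the move $(G,N_G)$ to $S^*$, and spend a saved deletion on any vertex $v$ of $T-S^*$. Surviving paths that meet $G$ have total weight at most 12800. All other surviving paths avoid $S^*\cup\{v\}$. Since $S^*$ is optimal, $v$ has utility at most 12800 in $T-S^*$. Now apply Lemma 2.1(a). ∎

*Proof of Theorem 1.4.* Let $r=\lceil C/\varepsilon\rceil$ for a sufficiently large constant $C$. Starting from any set of $k$ vertices, perform exchanges that violate local optimality until none remains. Every cost is zero or lies in $[1,n^2]$, so this takes $O(rn\log n)$ steps, each requiring $n^{O(r^2)}$ time. Let $S$ be the result.

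Also run the algorithm of Lemma 2.1(b) with $L=25600$, and return the best solution found.

If $c(S)\ge m$, Lemma 4.4 gives $c(S)\le(1+\varepsilon)c(S^*)$. Otherwise, Lemma 4.5 shows that the second algorithm finds an optimum. The lower bound is Corollary 3.4. ∎

## 5 Conclusion

We have shown that MinIGL is NP-complete on unweighted trees, and that it has a polynomial-time approximation scheme which, under ETH, cannot be made fully polynomial. Under the same hypothesis, the infimum of the exponents $\alpha$ for which it can be solved in $2^{O(n^\alpha)}$ time lies between $1/2$ and $3/5$.

We have not closed this gap. Our reduction spends at least $N$ vertices on each of at least $N$ gadgets, so improving the lower bound by this method would require smaller gadgets. Our results also leave open whether MinIGL on trees is fixed-parameter tractable for parameter $k$.
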